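\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}{Corollary}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\begin{center}
\Large{\bf Singular linear stochastic equations for arbitrary adapted linear transforms preserving the Wiener measure}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{5mm}

\begin{center}
{\small {\sc ABSTRACT}} \\
\vspace{4mm}
\begin{minipage}{12cm}
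We solve the equation $\Sigma(X)=W$ for every adapted linear transform $\Sigma$ which preserves the Wiener measure, and we determine the solutions which decompose their filtration as Brownian motion does. This extends theorems of Alili and Wu on Goursat-Volterra kernels of finite order, and completes a characterization which they obtained under an additional hypothesis. The laws of these solutions are exactly the space-time harmonic transforms of the Wiener measure if and only if the null space of $\Sigma$ is nuclear and contains no nonzero function of compact support. We also show that a self-reproducing kernel which is locally square-integrable away from the origin is always of Goursat type, possibly of infinite order.
\end{minipage}
\end{center}

\vspace{5mm}

\section{Introduction and preliminaries}

An adapted linear transform of a Brownian motion $B$ may be a Brownian motion and yet generate a smaller filtration, as P. L\'evy first observed. Jeulin and Yor \cite{JY} studied the transform $B_t-\int_0^t B_u\,du/u$ and the singular equation obtained by inverting it; see also Chapter 1 of \cite{Yor}, where space-time harmonic functions come into play. Hibino, Hitsuda and Muraoka \cite{HHM} built transforms which lose a prescribed finite family of Wiener integrals. F\"ollmer, Wu and Yor \cite{FWY} characterized the Volterra kernels preserving the Wiener measure by a self-reproduction property. Transforms which lose infinitely many integrals appear in \cite{HM}, \cite{EO} and \cite{AW14}, and \cite{Wu} considers singular Gramian matrices and examples of infinite order.

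The work closest to ours is that of Alili and Wu \cite{AW09}. Let $f=(f_1,\dots,f_n)^*$ be a finite vector of locally square-integrable functions whose Gramian matrix $m_t=\int_0^t ff^*\,ds$ has an inverse $\alpha_t$ for all $t>0$. Put $k(t,s)=f^*(t)\alpha_tf(s)$ for $s\le t$. Given a Brownian motion $W$, Theorem 3.1 of \cite{AW09} states that the semi-martingale solutions of
\begin{equation}\label{sde}
X_t=W_t+\lim_{\varepsilon\to0}\int_\varepsilon^t\!\int_0^u k(u,v)\,dX_v\,du
\end{equation}
have the form $X^0+Y^*\int_0^\cdot f\,ds$, with $X^0$ an explicit Gaussian process and $Y$ a random vector. The authors then ask for the solutions such that $\cF_t^W$ is independent of $\int_0^tf\,dX$ for all $t$. Their Theorem 4.1 gives the answer when $\alpha_\infty:=\lim_{t\to\infty}\alpha_t$ vanishes: the laws of these solutions are the space-time harmonic transforms of the Wiener measure. We treat both questions without assuming that $\alpha_\infty=0$, that the order $n$ is finite or constant, or that there is a kernel $k$ at all.

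We now describe our setting. Write $L^2=L^2(\RR_+)$, with scalar product $\ip{\cdot}{\cdot}$. Let $L^2(s,t)$ be the subspace of functions vanishing outside $(s,t)$, let $P_t$ be the multiplication by $1_{[0,t]}$, and put $L^2_c=\bigcup_tL^2(0,t)$. The Fr\'echet space $L^2_{loc}$, with seminorms $\|P_t\cdot\|$, has dual $L^2_c$. The space $L^0$ of random variables carries the convergence in probability, given by $|\xi|_0=E[|\xi|\wedge1]$. By a {\it transform} we mean any map
$$\Sigma(B)_t=\int_0^tF(t,s)\,dB_s,\qquad F(t,\cdot)\in L^2(0,t),$$
such that $\Sigma(B)$ is a standard Brownian motion. This amounts to an isometry $V$ of $L^2$, determined by $V1_{[0,t]}=F(t,\cdot)$, which maps each $L^2(0,t)$ into itself. The {\it null space} of $\Sigma$ and its {\it reproducing spaces} are
$$N=\{f\in L^2_{loc}:\ip{f}{Vg}=0\ \hbox{for all } g\in L^2_c\},\qquad N_t=L^2(0,t)\ominus VL^2(0,t).$$
Thus $f\in N$ if and only if $P_tf\in N_t$ for all $t$. We also put $N_\infty=N\cap L^2=\ker V^*$. The orthogonal projections on $N_t$ and $N_\infty$ are
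$$Q_t=P_t-VP_tV^*,\qquad Q_\infty=I-VV^*,$$
and $Q_t\to Q_\infty$ strongly.

A continuous process $X$ with $X_0=0$ is called an {\it integrator} if $1_{[0,t]}\mapsto X_t$ extends to a linear map $g\mapsto X(g)$ from $L^2_c$ to $L^0$ which is continuous on each $L^2(0,t)$. The term comes from the Gaussian case \cite{Dor}. For an integrator we set $\Sigma(X)_t=X(V1_{[0,t]})$. A {\it solution} of
\begin{equation}\label{eq}
\Sigma(X)=W
\end{equation}
is thus an integrator such that $X(Vg)=W(g)$ for all $g\in L^2_c$. Proposition \ref{meaning} reconciles this with (\ref{sde}). Put $\cG_t^X=\sigma\{X(g):g\in N_t\}$, and let $\Upsilon$ be the set of laws of integrators $X$ such that
\begin{itemize}
\item[{\bf (i)}] $\Sigma(X)$ is a standard Brownian motion;
\item[{\bf (ii)}] $\cF_t^{\Sigma(X)}$ and $\cG_t^X$ are independent for every $t>0$.
\end{itemize}

Our results are as follows. Theorem \ref{solutions} shows that, for every transform, the solutions of (\ref{eq}) are the processes $X^0+\sum_iY_i\int_0^\cdot f_i\,ds$ with $f_i\in N$. Theorem \ref{upsilon} shows that {\bf (ii)} holds exactly when this series is independent of $W$. Theorems \ref{nuclear} and \ref{harmonic} find the exact range of validity of the harmonic description. All the positive martingales attached to $\Sigma$ have an integral representation over $N$ if and only if $N$ is nuclear. These martingales account for the whole of $\Upsilon$ if and only if $N$ is nuclear and has no nonzero element of compact support. In the setting of \cite{AW09}, only the condition on supports remains, whatever $\alpha_\infty$ is. For the M\"untz transforms of infinite order of \cite{AW14}, the condition is that the exponents tend to infinity. In Section 2 we show that all self-reproducing kernels fit into this framework, and we prove a converse to the theorem of \cite{HHM}.

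For Goursat-Volterra kernels of finite order, the independence criterion of Theorem \ref{upsilon} is announced without proof in the last remark of \cite{AW09}, and our proof uses the limiting argument of that paper. The criterion is also analogous to the description of Gaussian Gibbs measures in Chapter 13 of \cite{Geo}. The failure of integral representations for infinite-dimensional diffusions was found by F\"ollmer \cite{Fol} and R\"ockner \cite{Roc}, and their examples suggested the dichotomy of Section 4.

We use four classical facts; see \cite{Bog} for the last three. Below, $\PP_0$ is the Wiener measure on $C(\RR_+)$, whose canonical filtration is $(\cF_t)$.
\begin{itemize}
\item (Banach-Steinhaus) A pointwise limit of a sequence of continuous linear maps from a Hilbert space to $L^0$ is continuous.
\item (Fernique) A measurable seminorm, with values in $[0,\infty]$, which is a.s. finite at a Gaussian vector has a finite mean there.
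\item (Feldman-H\'ajek) Let a centered Gaussian integrator have covariance operator $I+C$ on $L^2(0,t)$, with $C\ge0$. On $\cF_t$, its law is equivalent to $\PP_0$ if $C$ is Hilbert-Schmidt, and singular to $\PP_0$ otherwise.
\item (Kakutani) If $0\le\theta_j<1$ and $\sum(\mu_j^2+\theta_j^2)<\infty$, then $\bigotimes\mathcal N(\mu_j,1-\theta_j)$ is equivalent to $\bigotimes\mathcal N(0,1)$, and its density is the product of the one-dimensional densities.
\end{itemize}

\section{Self-reproducing kernels and their transforms}

Let $k$ be a Borel function on $(0,\infty)^2$ such that $k_t:=k(t,\cdot)\in L^2(0,t)$ for all $t$. We say that $k$ is {\it self-reproducing} if
$$k(t,s)=\ip{k_t}{k_s}\qquad\hbox{for a.e. }(t,s)\hbox{ with }s<t.$$
Call a bounded Borel set $E$ {\it small} if $\int_E\|k_u\|^2du<\infty$. The half-line is an increasing union of small sets. We call $k$ {\it regular} if every compact subinterval of $(0,\infty)$ is small. The next result contains the Hardy inequality of \cite{HHM} and the second self-reproduction property of \cite{AW09}, and it needs no integrability in $t$.

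\begin{Proposition}\label{kernel}
Let $k$ be self-reproducing. Then $Kg(t)=\ip{k_t}{g}$ defines a bounded operator on $L^2$, and $V=I-K^*$ is the isometry of a transform. We have
$$N_t=\{g\in L^2(0,t):g=Kg\hbox{ a.e. on }(0,t)\},$$
and $k_t\in N_t$ for a.e. $t$. If $(e_i)$ is an orthonormal basis of $N_\infty$, then for a.e. $s<t$
$$k(t,s)=\int_t^\infty k(u,t)k(u,s)\,du+\sum_ie_i(t)e_i(s).$$
\end{Proposition}

\begin{proof}
If $g\in L^2$ vanishes outside a small set, then $Jg=\int g(u)k_u\,du$ is a Bochner integral in $L^2$, and
$$\|Jg\|^2=2\iint_{v<u}g(u)g(v)k(u,v)\,dv\,du=2\ip{Jg}{g}.$$
Hence $\|g-Jg\|=\|g\|$. Such functions are dense, so $I-J$ extends to an isometry $V$, which preserves each $L^2(0,t)$. From $\ip{Jg}{h}=\int g\,Kh\,du$ we get $J^*=K$. The description of $N_t$ restates $P_tV^*g=0$.

For a.e. $t$, the function $V^*k_t(u)=k(t,u)-\ip{k_u}{k_t}$ equals $0$ for a.e. $u<t$ and $-k(u,t)$ for a.e. $u>t$. In particular $k_t\in N_t$. Finally, $\ip{k_t}{e_i}=e_i(t)$ a.e., and
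$$\ip{k_t}{k_s}=\ip{V^*k_t}{V^*k_s}+\ip{Q_\infty k_t}{Q_\infty k_s}.\qedhere$$
\end{proof}

\begin{Definition}
Let $0\le n\le\infty$, and let $\ell^2$ stand for $\RR^n$ when $n<\infty$. A {\it reproducing basis of order $n$} is a sequence $f=(f_i)$ of $n$ elements of $L^2_{loc}$ such that, for all $0<s<t$,
\begin{itemize}
\item[(a)] $\sum_i\int_s^tf_i^2\,du<\infty$;
\item[(b)] the matrix $m_t=(\int_0^tf_if_j\,du)_{i,j}$ is bounded on $\ell^2$ and has a bounded inverse $\alpha_t$.
\end{itemize}
By (a), $f(t)\in\ell^2$ for a.e. $t$. We set $f(t)=0$ for the other values of $t$, and $\phi(t)=\alpha_tf(t)$.
\end{Definition}

For $n<\infty$, the ``if'' part of the next theorem is due to \cite{HHM} and formula (\ref{alpha}) to \cite{AW09}.

\begin{Theorem}\label{goursat}
A kernel $k$ is self-reproducing and regular if and only if $k(t,s)=\phi^*(t)f(s)$ for a.e. $s<t$, where $f$ is a reproducing basis of some order $n\le\infty$. In that case $N=\{c^*f:c\in\ell^2\}$ and $N_t=P_tN$. Moreover, $\alpha_t$ decreases to a strong limit $\alpha_\infty$, and
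\begin{equation}\label{alpha}
\alpha_t=\alpha_\infty+\int_t^\infty\phi(u)\phi^*(u)\,du .
\end{equation}
For $g\in L^2(0,t)$ and $G=(\ip{f_i}{g})_i$ we have
\begin{equation}\label{proj}
Q_tg=P_t(f^*\alpha_tG),\qquad \|Q_\infty g\|^2=G^*\alpha_\infty G.
\end{equation}
In particular, $\alpha_\infty=0$ if and only if $N_\infty=\{0\}$.
\end{Theorem}

\begin{proof}
Let $k$ be self-reproducing and regular, and let $0<s<t$. The compression of $K$ to $L^2(s,t)$ has a square-integrable Volterra kernel, so it is quasi-nilpotent. Hence each element of $N_s$ has a unique extension in $N_t$. It follows that $P_s:N_t\to N_s$ is an isomorphism and that $P_t:N\to N_t$ is a bijection. Choose $f_i\in N$ such that $(P_1f_i)$ is an orthonormal basis of $N_1$. Then $c\mapsto\sum c_iP_tf_i$ is an isomorphism from $\ell^2$ onto $N_t$, which gives (b). For a.e. $u<t$ we have
$$\sum_if_i(u)^2=\sum_i\ip{k_u}{P_tf_i}^2\le\|m_t\|\,\|k_u\|^2,$$
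which gives (a). For a.e. $t$ we have $k_t\in N_t$, so $k_t=P_t(c^*f)$ for some $c\in\ell^2$. Then $f(t)=(\ip{k_t}{f_i})_i=m_tc$, that is, $c=\phi(t)$.

Conversely, let $f$ be a reproducing basis and $k_t=P_t(\phi^*(t)f)$. For $s<t$ we have $\ip{k_t}{k_s}=\phi^*(t)m_s\alpha_sf(s)=k(t,s)$ and $\|k_t\|^2=f^*(t)\alpha_tf(t)\le\|\alpha_s\|\,|f(t)|^2$. So $k$ is self-reproducing and regular. Since $\ip{k_t}{c^*f}=c^*f(t)$, each $c^*f$ lies in $N$. Suppose that $g\in N_T$ is orthogonal to all the $f_i$. The $\ell^2$-valued function $G_t=\int_0^tfg\,du$ satisfies $G_T=0$ and $G'=f\phi^*G$, and $|f||\phi|$ is locally integrable on $(0,T]$. By Gronwall's lemma $G=0$, whence $g=\phi^*G=0$. This identifies $N_T$, and then $N$.

By (a), $m_t-m_s=\int_s^tff^*du$ is a Bochner integral. The identity $\alpha_t-\alpha_s=-\alpha_t(m_t-m_s)\alpha_s$ shows that $\alpha$ is locally absolutely continuous, with derivative $-\phi\phi^*$ a.e. Being positive and decreasing, $\alpha_t$ converges strongly, and (\ref{alpha}) follows. The first formula in (\ref{proj}) is the usual expression of the projection on $N_t$. It gives $\|Q_Tg\|^2=G^*\alpha_TG$ for $T\ge t$, and we let $T\to\infty$. The last assertion holds because $G$ ranges over all of $\ell^2$.
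\end{proof}

General transforms have far more varied null spaces.

\begin{Proposition}
A closed subspace $M$ of $L^2_{loc}$ is the null space of some transform if and only if there is no $t>0$ for which $P_tM$ is dense in $L^2(0,t)$.
\end{Proposition}

\begin{proof}
The condition says that $D_t=L^2(0,t)\ominus\overline{P_tM}$ is never $\{0\}$. It is necessary because $VL^2(0,t)\subset D_t$. Assume that it holds. The spaces $D_t$ increase and have trivial intersection. Take an orthonormal basis of each $D_{2^l}\ominus D_{2^{l-1}}$, $l\in\mathbb Z$, and call $l$ the level of its vectors. Arbitrarily negative levels occur. So all these vectors can be split into infinite classes, indexed by $j\in\mathbb Z$, in such a way that the levels in class $j$ are at most $j$. Let $V$ map $L^2(2^j,2^{j+1})$ unitarily onto the closed span of class $j$. Then $VL^2(0,t)\subset D_t$, and $VL^2_c$ contains all the chosen vectors. Hence $N$ is the annihilator of $\bigcup_tD_t$, which is $M$ by the Hahn-Banach theorem.
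\end{proof}

\begin{Remark}
Corollary 3.1 of \cite{AW09} asserts that the $i$-th row of $\alpha_\infty$ vanishes if and only if $f_i\notin L^2$. This needs a correction, because linear combinations matter. For $f_1=1$ and $f_2=1+e^{-s}$, the space $N_\infty$ is spanned by $f_2-f_1$, and (\ref{proj}) gives $\alpha_\infty=2(-1,1)^*(-1,1)\ne0$.
\end{Remark}

\begin{Remark}\label{irregular}
Regularity cannot be dropped from Theorem \ref{goursat}. Put $k(t,s)=1/(t(1-s))$ for $0<s<t<1$ and $k=0$ elsewhere. This kernel is self-reproducing. For $t<1$ the space $N_t$ is spanned by $1/(1-s)$, whereas $N=\{0\}$.
\end{Remark}

\section{On the solutions of the singular equation}

Fix a transform $\Sigma$ and a Brownian motion $W$, and put
$$X^0_t=W(V^*1_{[0,t]}).$$
This Gaussian process satisfies $E(X^0_t-X^0_s)^2\le|t-s|$, so we may take it continuous. It is an integrator with $X^0(g)=W(V^*g)$. Since $V^*V=I$, it solves (\ref{eq}), and $\cF^{X^0}_\infty=\cF^W_\infty$. When $\Sigma$ has a kernel $k$, it is the particular solution of \cite{AW09},
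$$X^0_t=W_t-\int_0^\infty\!\int_0^tk(v,u)\,du\,dW_v.$$

\begin{Theorem}\label{solutions}
$1)$ A continuous process $X$ solves (\ref{eq}) if and only if there are finitely or countably many functions $f_i\in N$ and random variables $Y_i$ such that
\begin{equation}\label{series}
Z(g)=\sum_iY_i\ip{f_i}{g}
\end{equation}
converges in probability for every $g\in L^2_c$, and
$$X_t=X_t^0+\sum_iY_i\int_0^tf_i(u)\,du,\qquad t\ge0.$$
In particular, the solution is unique if and only if $N=\{0\}$. Furthermore,
\begin{equation}\label{key}
X(Q_tg)=Z(g)+\int_t^\infty(V^*g)(u)\,dW_u,\qquad g\in L^2(0,t),
\end{equation}
so that $Z(g)=\lim_{t\to\infty}X(Q_tg)$ in probability.\\
$2)$ Let $(e_i)$ be an orthonormal basis of $N_\infty$. A solution is a Brownian motion if and only if $Z(g)=\sum_i\gamma_i\ip{e_i}{g}$, where the $\gamma_i$ are independent standard normal variables which are independent of $W$. In particular, $X^0$ is a Brownian motion if and only if $N_\infty=\{0\}$.
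\end{Theorem}

\begin{proof}
1) If (\ref{series}) converges for all $g$, then $Z$ is continuous on each $L^2(0,t)$ by the Banach-Steinhaus theorem. It vanishes on $VL^2_c$, so $X$ is a solution.

Conversely, let $X$ be a solution. Then $Z=X-X^0$ is an integrator which vanishes on $VL^2_c$. For each $j\ge1$ choose $\delta_j>0$ such that $|Z(g)|_0\le2^{-j}$ whenever $g\in L^2(j-1,j)$ and $\|g\|\le\delta_j$. Let $w=\delta_j^{-2}$ on $(j-1,j]$, and let $H=L^2(\RR_+,w\,ds)$. For $g\in L^2_c$ with $\|g\|_H\le1$, and for any integer $J$, we have
$$|Z(g)|_0\le|Z(P_Jg)|_0+2^{-J}.$$
Hence $Z$ is continuous for the norm of $H$, and it extends continuously to $H$. The extension vanishes on the closure $H_0$ of $VL^2_c$ in $H$. Let $(u_i)$ be an orthonormal basis of $H\ominus H_0$, and put $f_i=wu_i$ and $Y_i=Z(u_i)$. Since $\ip{f_i}{g}=\ip{u_i}{g}_H$ for $g\in L^2_c$, we have $f_i\in N$. Expanding the projection of $g$ on $H\ominus H_0$ gives (\ref{series}).

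Finally, for $g\in L^2(0,t)$ we have $X(Q_tg)=X(g)-W(P_tV^*g)$ and $X(g)=Z(g)+W(V^*g)$. This is (\ref{key}).

2) If $X$ is a Brownian solution, then $X(Vh)=W(h)$ for all $h\in L^2$, by continuity. Therefore
$$Z(g)=X(g-VV^*g)=\sum_iX(e_i)\ip{e_i}{g}.$$
The $X(e_i)$ are independent standard normal variables, and they are independent of $W$ because $e_i\perp VL^2$. Conversely, if $Z$ has the stated form, then $X$ is centered Gaussian with covariance operator $VV^*+Q_\infty=I$.
\end{proof}

For the kernel of Remark \ref{irregular} the solution is thus unique, although $k\neq0$. For regular kernels, the functions $f_i$ can be chosen once and for all.

\begin{Corollary}\label{regsol}
Let $k$ be regular, with a reproducing basis $f$ of order $n\le\infty$. The solutions are the continuous processes $X^0+\sum_iY_i\int_0^\cdot f_i\,du$ such that $\sum_ic_iY_i$ converges in probability for every $c\in\ell^2$. Moreover, $Y_i=\lim_{t\to\infty}X(P_t(\alpha_tf)_i)$.
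\end{Corollary}

\begin{proof}
Such processes are solutions, because $(\ip{f_i}{g})_i\in\ell^2$ for $g\in L^2_c$. Conversely, let $X$ be a solution, and put $u_i=P_1(\alpha_1f)_i$ and $Y_i=Z(u_i)$. Then $\ip{f_j}{u_i}=\delta_{ij}$, and $\sum c_iu_i$ converges in $L^2(0,1)$ for all $c\in\ell^2$. If $c_i=\ip{f_i}{g}$, then $g-\sum c_iu_i$ annihilates $N$, so $Z(g)=\sum c_iY_i$ by (\ref{series}). Lastly, $Q_tu_i=P_t(\alpha_tf)_i$ for $t\ge1$, by (\ref{proj}).
\end{proof}

Combining (\ref{key}) with $L^2(0,t)=VL^2(0,t)\oplus N_t$, we obtain the decomposition of the filtration of any solution.

\begin{Corollary}\label{filtration}
We have $\cF^X_t=\cF^W_t\vee\cG^X_t$ and $\cF^X_\infty=\cF^W_\infty\vee\sigma(Z)$, where
$$\cG_t^X=\sigma\Big\{Z(g)+\int_t^\infty V^*g\,dW:\ g\in L^2(0,t)\Big\}.$$
\end{Corollary}

It remains to compare (\ref{eq}) with (\ref{sde}). We need the following standard lemma of Sazonov type.

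\begin{Lemma}\label{sazonov}
Let $Y$ be a continuous linear map from a Hilbert space to $L^0$. If $\sum\|h_i\|^2<\infty$, then $\sum Y(h_i)^2<\infty$ a.s.
\end{Lemma}

\begin{proof}
The function $\chi(h)=E\cos Y(h)$ is bounded and continuous. With independent standard normal variables $\gamma_i$, we have
$$E\exp\Big(-\frac12\sum_{i=p}^qY(h_i)^2\Big)=E\,\chi\Big(\sum_{i=p}^q\gamma_ih_i\Big)\longrightarrow1\qquad(p,q\to\infty).$$
So the tails of the series tend to $0$ in probability.
\end{proof}

\begin{Proposition}\label{meaning}
Let $k$ be self-reproducing.\\
$1)$ For an integrator $X$, there is a measurable process $b$ with $b_u=X(k_u)$ a.s., for a.e. $u$. For any small sets $E_j\uparrow(0,\infty)$ we have, in probability,
$$\Sigma(X)_t=X_t-\lim_j\int_{[0,t]\cap E_j}b_u\,du.$$
$2)$ Let $k$ be regular. Let $X$ be a continuous semi-martingale, in some filtration, such that $X_0=0$ and $\int_0^t\psi\,dX$ exists for all $\psi\in N$ and $t>0$. Then $X$ satisfies (\ref{sde}) if and only if it is an integrator which solves (\ref{eq}).
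\end{Proposition}

The integrability assumed in 2) is just what condition {\bf (ii)} needs in order to make sense.

\begin{proof}
1) Let $E$ be small, let $(a_i)$ be an orthonormal basis of $L^2(E)$, and put $h_i=K^*a_i$. Then $\sum\|h_i\|^2=\int_E\|k_u\|^2du<\infty$, and $k_u=\sum a_i(u)h_i$ in $L^2(E;L^2)$. By Lemma \ref{sazonov}, $b=\sum X(h_i)a_i$ converges a.s. in $L^2(E)$. Passing to a subsequence of the partial sums, we see that $b_u=X(k_u)$ a.s., for a.e. $u\in E$. So the processes obtained for different sets $E$ are consistent. By construction, $\int gb\,du=X(K^*g)$ for $g\in L^2(E)$. It remains to take $g=1_{[0,t]\cap E_j}$.

2) If $X$ is an integrator, then $X(g)=\int g\,dX$ whenever the stochastic integral exists, by a monotone class argument and dominated convergence. So 1) shows that (\ref{eq}) implies (\ref{sde}).

Conversely, assume (\ref{sde}) and put $b_u=\int_0^uk(u,v)\,dX_v$. Write $X=M+A$, where $A$ has finite variation. The local martingale $M$ has bracket $t$, so $g\in L^2_c$ is $X$-integrable if and only if $\int|g|\,|dA|<\infty$ a.s. Fix $0<s<T$. A monotone class argument gives
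\begin{equation}\label{bounded}
\int h\,dX=W(h)+\int hb\,du
\end{equation}
for bounded Borel functions $h$ supported in $[s,T]$. In particular, $|dA|$ a.s. gives no mass to a fixed Lebesgue null set, so the choice of versions is immaterial below.

Let $\zeta$ be a centered Gaussian vector in $\ell^2$, independent of $X$, with the trace class covariance $\int_s^T\phi\phi^*du$. By hypothesis and Fubini's theorem, for almost every path of $A$, the seminorm $c\mapsto\int_0^T|c^*f|\,|dA|$ is a.s. finite at $\zeta$. By Fernique's theorem its mean is finite, that is,
$$\int_0^T\Big(\int_s^T(\phi^*(u)f(v))^2du\Big)^{1/2}|dA_v|<\infty\quad\hbox{a.s.}$$
Hence, for $h\in L^2(s,T)$, we have $\iint|h(u)k(u,v)|\,du\,|dA_v|<\infty$ a.s., as well as $\int|h(u)|\,\|k_u\|\,du<\infty$. By the ordinary and stochastic Fubini theorems, $K^*h$ is $X$-integrable and $\int K^*h\,dX=\int hb\,du$, the last integral being absolutely convergent. If $h$ is itself $X$-integrable, then (\ref{bounded}) extends to $h$ by truncation, and we obtain $\int Vh\,dX=W(h)$.

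Take $g=1_{(s,t]}$ with $t\le T$, and $h=P_TV^*g$. Then $h\in L^2(s,T)$, and $h=g-Q_Tg+K^*h$ is $X$-integrable. Since $Vh=g-Q_Tg$, we get
\begin{equation}\label{extension}
\int g\,dX=\int Q_Tg\,dX+W(P_TV^*g).
\end{equation}
The map $c\mapsto\int_0^Tc^*f\,dX$ is the pointwise limit, as $R\to\infty$, of the continuous maps $c\mapsto\int_0^Tc^*f\,1_{\{|f|\le R\}}\,dX$. So it is continuous on $\ell^2$, and the right-hand side of (\ref{extension}) is continuous in $g\in L^2(0,T)$. Letting $s\to0$, we see that $X$ is an integrator and that $X(g)$ is given by this right-hand side for all $g\in L^2(0,T)$. For $g=Vh$ with $h\in L^2(0,T)$, it equals $W(h)$.
\end{proof}

\section{Connections to positive martingales and nuclearity}

In this section $B$ is the coordinate process on $C(\RR_+)$. We call a probability $\PP$ an {\it $h$-transform} if, for all $t>0$,
$$\PP|_{\cF_t}=H_t\cdot\PP_0|_{\cF_t}\qquad\hbox{with $H_t$ measurable with respect to }\cG_t^B.$$
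Then $H$ is a nonnegative $\PP_0$-martingale of mean one. For a reproducing basis $f$ of finite order, the condition reads $H_t=h(t,\int_0^tf\,dB)$, as in \cite{AW09}. For $\psi\in N$, let $\QQ_\psi$ be the law of $X^0+\int_0^\cdot\psi\,du$. A {\it mixture} is a law $\int_N\QQ_\psi\,\nu(d\psi)$, where $\nu$ is a Borel probability on $N$.

\begin{Theorem}\label{upsilon}
The following holds for every transform.\\
$1)$ The law of a solution $X=X^0+Z$ belongs to $\Upsilon$ if and only if $Z$ is independent of $W$. It then determines the law of $Z$. The extreme points of $\Upsilon$ are the $\QQ_\psi$, $\psi\in N$.\\
$2)$ The $h$-transforms are exactly the members of $\Upsilon$ which are absolutely continuous with respect to $\PP_0$ on every $\cF_t$.
\end{Theorem}

\begin{proof}
1) By Corollary \ref{filtration}, $\cG_t^X$ is generated by functions of $Z$ and of the increments of $W$ after $t$. So {\bf (ii)} holds if $Z$ is independent of $W$. Conversely, assume {\bf (ii)} and let $g_1,\dots,g_r\in L^2_c$. For $t\ge s$, the vector $(X(Q_tg_i))_i$ is independent of $\cF_s^W$. So is its limit $(Z(g_i))_i$, and $s$ is arbitrary.

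In that case $Ee^{iX(g)}=e^{-\|V^*g\|^2/2}Ee^{iZ(g)}$. Thus convolution with $\QQ_0$ is an affine bijection onto $\Upsilon$ from the set of laws of integrators which vanish on $VL^2_c$. This set is convex and stable under conditioning on an event of positive probability. Its extreme points are therefore the Dirac masses which it contains. By the Riesz theorem, these sit at the paths $\int_0^\cdot\psi\,du$ with $\psi\in N$.

2) Let $\PP$ have a density $H_t$ on each $\cF_t$. Then $B$ is an integrator under $\PP$, and the $\PP_0$-versions of $B(g)$ serve under $\PP$ as well. Conditions {\bf (i)} and {\bf (ii)} together mean that
$$\PP(\Lambda\cap\Gamma)=\PP_0(\Lambda)\PP(\Gamma),\qquad \Lambda\in\cF_t^{\Sigma(B)},\ \Gamma\in\cG_t^B,\ t>0.$$
Under $\PP_0$ these two $\sigma$-fields are independent, and they generate $\cF_t$ up to null sets. So the right-hand side equals $E_0[1_{\Lambda\cap\Gamma}E_0(H_t|\cG_t^B)]$, and the identity holds if and only if $H_t=E_0(H_t|\cG^B_t)$.
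\end{proof}

Let $M_t$ be the closure of $P_tN$ in $L^2(0,t)$. For $t\le T$, let $R_{T,t}:M_T\to M_t$ be the restriction map. The Fr\'echet space $N$ is {\it nuclear} if for every $t$ there is $T$ such that $R_{T,t}$ is Hilbert-Schmidt.

\begin{Lemma}\label{bad}
Suppose that $N$ is not nuclear. Then there are $t>0$ and centered Gaussian integrators $Z'$ and $Z''$, vanishing on $VL^2_c$, such that
\begin{itemize}
\item[(a)] the covariance of $Z'$ on $L^2(0,t)$ is not Hilbert-Schmidt;
\item[(b)] the covariance of $Z''$ is Hilbert-Schmidt on every $L^2(0,T)$, but is not of trace class on $L^2(0,t)$.
\end{itemize}
\end{Lemma}

\begin{proof}
The product of two operators of the Schatten class $S_4$ is Hilbert-Schmidt. Hence there is $t$ such that $R_{j,t}\notin S_4$ for every integer $j\ge t$. If $(u_p)$ is an orthonormal basis of $M_j$ taken in $P_jN$, this means that $\sum_{p,q}\ip{P_tu_p}{P_tu_q}^2=\infty$. Truncate this matrix and diagonalize it. We obtain finitely many $f_{j,i}\in N$, orthonormal over $(0,j)$ and orthogonal over $(0,t)$, such that
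$$s_j:=\sum_i\sigma_{j,i}^4\ge16^j,\qquad\hbox{where }\sigma_{j,i}=\|P_tf_{j,i}\|.$$
With independent standard normal variables $\gamma_{j,i}$, consider
$$g\longmapsto\sum_{j\ge t}\sum_ia_{j,i}\gamma_{j,i}\ip{f_{j,i}}{g}.$$
The $j$-th block has a positive covariance of finite rank. Its eigenvalues are $a_{j,i}^2$ on $L^2(0,j)$, and $a_{j,i}^2\sigma_{j,i}^2$ on $L^2(0,t)$.

For $Z'$ take $a_{j,i}^2=2^{-j}$. The $j$-th covariance has operator norm at most $2^{-j}$ on $L^2(0,T)$ when $j\ge T$, so the sum has a bounded covariance on every $L^2(0,T)$. On $L^2(0,t)$ the $j$-th covariance has Hilbert-Schmidt norm $2^{-j}s_j^{1/2}\ge2^j$. By positivity, (a) follows.

For $Z''$ take $a_{j,i}^2=2^{-j}\sigma_{j,i}^2s_j^{-1/2}$. The $j$-th covariance has Hilbert-Schmidt norm at most $2^{-j}$ on $L^2(0,T)$ when $j\ge T$. Its trace on $L^2(0,t)$ is $2^{-j}s_j^{1/2}\ge2^j$. This gives (b). Both processes have continuous versions by Kolmogorov's criterion.
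\end{proof}

\begin{Theorem}\label{nuclear}
For any transform, the following assertions are equivalent.
\begin{itemize}
\item[(1)] $N$ is nuclear.
\item[(2)] Every solution of (\ref{eq}), on any probability space, is of the form $X^0+\int_0^\cdot z\,du$ for a random element $z$ of $N$.
\item[(3)] Every member of $\Upsilon$ is a mixture.
\item[(4)] Every $h$-transform is a mixture.
\end{itemize}
The mixing measure is unique whenever it exists.
\end{Theorem}

\begin{proof}
Assume (1). Given $t$, choose $T$ such that $R_{T,t}$ is Hilbert-Schmidt. Let $(a_i)$ be an orthonormal basis of $M_t$. The projections $h_i=R_{T,t}^*a_i$ of the $a_i$ on $M_T$ satisfy $\sum\|h_i\|^2<\infty$. By (\ref{series}), $Z$ vanishes on the annihilator of $N$, so $Z(a_i)=Z(h_i)$. By Lemma \ref{sazonov}, $z^{(t)}=\sum Z(a_i)a_i$ converges a.s. in $M_t$. We have $Z(g)=\ip{z^{(t)}}{g}$ for $g\in L^2(0,t)$. For integer values of $t$ these elements are a.s. consistent, and they define $z\in N$. This proves (2).

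The implications $(2)\Rightarrow(3)\Rightarrow(4)$ and the uniqueness follow from Theorem \ref{upsilon}.

Suppose now that (1) fails. Let $X=B+Z''$, where $B$ is a Brownian motion independent of the process $Z''$ of Lemma \ref{bad}. Then $X$ solves (\ref{eq}) with $W=\Sigma(B)$, and $Z(g)=B(Q_\infty g)+Z''(g)$ is independent of $W$. So the law of $X$ is in $\Upsilon$. By the Feldman-H\'ajek theorem it is equivalent to $\PP_0$ on every $\cF_T$, hence it is an $h$-transform. If it were a mixture, then $Z$ would be given on $L^2(0,t)$ by a Gaussian element of this space, and its covariance would be of trace class. This is impossible, since that covariance dominates the covariance of $Z''$. So (4) fails.
\end{proof}

Let $C_t=N\cap L^2(0,t)$ be the space of elements of $N$ which vanish after $t$. When $N$ is nuclear, the map $P_t:N_\infty\to M_t$ factors through $R_{T,t}$, so it is Hilbert-Schmidt. Hence $P_tQ_\infty P_t$ is of trace class on $L^2(0,t)$. Let $(g_j)$ be an orthonormal basis of $L^2(0,t)$ made of its eigenvectors, with eigenvalues $\theta_j\in[0,1]$. The eigenspace of the eigenvalue $1$ is $C_t$. It has a finite dimension $d$, and we take $g_1,\dots,g_d$ in it. All these objects depend on $t$. We can now state our main result.

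\begin{Theorem}\label{harmonic}
$1)$ Let $N$ be nuclear. A law $\PP\in\Upsilon$ is absolutely continuous with respect to $\PP_0$ on $\cF_t$ if and only if $d=0$ or $(B(g_1),\dots,B(g_d))$ has a Lebesgue density under $\PP$.\\
$2)$ For any transform, $\Upsilon$ coincides with the set of $h$-transforms if and only if $N$ is nuclear and contains no nonzero function of compact support. In that case the members of $\Upsilon$ are equivalent to $\PP_0$ on every $\cF_t$, and they correspond bijectively to the Borel probabilities $\nu$ on $N$ through
\begin{equation}\label{density}
H_t=\int_N\prod_j\frac1{\sqrt{1-\theta_j}}\exp\Big(\frac{B(g_j)^2}2-\frac{(B(g_j)-\ip{\psi}{g_j})^2}{2(1-\theta_j)}\Big)\,\nu(d\psi).
\end{equation}
\end{Theorem}

\begin{proof}
1) By Theorem \ref{nuclear}, $\PP$ is a mixture, with some mixing measure $\nu$. The process $B$ is an integrator under $(\PP+\PP_0)/2$. We may therefore choose the variables $\xi_j=B(g_j)$ for both measures at once, and they generate $\cF_t$ up to sets which are null for both. Under $\PP_0$ the law of $(\xi_j)$ is $\bigotimes\mathcal N(0,1)$. The covariance of $X^0$ on $L^2(0,t)$ is $I-P_tQ_\infty P_t$. So the law of $(\xi_j)$ under $\PP$ is
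$$\int_N\bigotimes_j\mathcal N\big(\ip{\psi}{g_j},1-\theta_j\big)\,\nu(d\psi).$$
The first $d$ factors are Dirac masses. By Kakutani's theorem, for every $\psi$, the product of the other factors is equivalent to $\gamma=\bigotimes_{j>d}\mathcal N(0,1)$. Consequently, the above law has the same null sets as $\pi\otimes\gamma$, where $\pi$ is the law of $(\xi_1,\dots,\xi_d)$ under $\PP$. This proves 1). When $d=0$, it also gives the equivalence with $\PP_0$ and formula (\ref{density}).

2) The conditions are sufficient by 1) and Theorems \ref{upsilon} and \ref{nuclear}. If $0\ne g\in C_t$, then $X^0(g)=W(V^*g)=0$. So $\QQ_0\in\Upsilon$ is singular to $\PP_0$ on $\cF_t$. If $N$ is not nuclear, add to a Brownian motion an independent copy of the process $Z'$ of Lemma \ref{bad}. As in the previous proof, the law of the sum is in $\Upsilon$. It is singular to $\PP_0$ on $\cF_t$ by the Feldman-H\'ajek theorem.
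\end{proof}

When $N_\infty=\{0\}$ all the $\theta_j$ vanish, and (\ref{density}) becomes
\begin{equation}\label{widder}
H_t=\int_N\exp\Big(\int_0^t\psi\,dB-\frac12\int_0^t\psi^2du\Big)\,\nu(d\psi).
\end{equation}
For finite order, this is the formula of \cite{AW09}. We now specialize to regular kernels, with no hypothesis on $\alpha_\infty$.

\begin{Corollary}\label{finite}
Let $k$ be regular, with a reproducing basis $f$ of order $n$.\\
$1)$ If $n=\infty$, then some member of $\Upsilon$ is not an $h$-transform, and some $h$-transform is not a mixture.\\
$2)$ If $n<\infty$, then $\Upsilon$ consists of the laws of $X^0+Y^*\int_0^\cdot f\,du$, where $Y$ is independent of $W$ and has an arbitrary law $\nu$ on $\RR^n$. They are all $h$-transforms if and only if no nonzero linear combination of the $f_i$ has compact support. This holds if and only if $\beta_t=\alpha_t-\alpha_\infty$ is invertible for all $t$. In that case $H_t=h(t,\int_0^tf\,dB)$, with
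$$h(t,x)=\sqrt{\frac{\det\alpha_t}{\det\beta_t}}\int_{\RR^n}e^{\frac12x^*\alpha_tx-\frac12(\alpha_tx-y)^*\beta_t^{-1}(\alpha_tx-y)}\,\nu(dy).$$
\end{Corollary}

\begin{proof}
The maps $R_{T,t}$ are isomorphisms, so $N$ is nuclear if and only if $n<\infty$. Only the statements on $\beta_t$ remain to be proved. Let $n<\infty$ and $g=P_t(f^*\alpha_tc)$, which ranges over $N_t$ as $c$ ranges over $\RR^n$. By (\ref{proj}),
$$E\,X^0(g)^2=\|g\|^2-\|Q_\infty g\|^2=c^*\beta_tc.$$
This vanishes if and only if $g\in C_t$. Since $C_t\subset N_t$, the matrix $\beta_t$ is invertible if and only if $C_t=\{0\}$. The vector $\alpha_t\int_0^tf\,dB$ generates $\cG_t^B$. Its law is $\mathcal N(0,\alpha_t)$ under $\PP_0$ and $\nu*\mathcal N(0,\beta_t)$ under $\PP$, and $H_t$ is the ratio of the two densities.
\end{proof}

\begin{Remark}
The last remark of \cite{AW09} suggests that the harmonic description breaks down when $\alpha_\infty\neq0$. Corollary \ref{finite} shows that the true obstruction is compact support. For $f(s)=e^{-s}$ we have $\alpha_\infty=2$, and every member of $\Upsilon$ is an $h$-transform. For $f=1_{[0,1]}$, a member of $\Upsilon$ is an $h$-transform if and only if $Y$ has a density.
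\end{Remark}

Infinite order does not by itself destroy the harmonic description. Let $\lambda_1,\lambda_2,\dots$ be distinct reals such that
$$p_j:=\lambda_j+\tfrac12>0,\qquad\sum_j\frac{p_j}{1+p_j^2}<\infty.$$
By Section 3 of \cite{AW14}, there is a transform such that, for all $t$, $N_t$ is the closed span of the powers $s^{\lambda_j}$ in $L^2(0,t)$.

\begin{Corollary}
For such a transform, $\Upsilon$ coincides with the set of $h$-transforms if and only if $\lambda_j\to\infty$. In that case the densities are given by (\ref{widder}).
\end{Corollary}

\begin{proof}
The powers belong to $N$, so $M_t=N_t$. The map $\psi\mapsto\sqrt Te^{-x/2}\psi(Te^{-x})$ is unitary from $L^2(0,T)$ onto $L^2$. It carries $M_T$ onto the closed span of the $e^{-p_jx}$, and $R_{T,t}$ to the restriction to $x>\log(T/t)$.

If $\lambda_j$ does not tend to infinity, then $p_j\to0$ along a subsequence. The corresponding unit vectors $\sqrt{2p_j}\,e^{-p_jx}$ tend weakly to $0$, while their restrictions have norms $(t/T)^{p_j}\to1$. So no $R_{T,t}$ is compact, and $N$ is not nuclear.

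If $\lambda_j\to\infty$, then $L=6\sum1/p_j$ is finite and $\delta=\frac12\min p_j$ is positive. We use a contour estimate of a type familiar from the theory of M\"untz spaces. Put
$$g(x)=\sum_{j\le r}c_je^{-p_jx},\qquad G(z)=\sum_{j\le r}\frac{c_j}{z+p_j},\qquad\Theta(z)=\prod_{j\le r}\frac{p_j-z}{p_j+z}.$$
The function $G/\Theta$ belongs to the Hardy space of the left half-plane, and it has the same modulus as $G$ on the imaginary axis. Hence
$$|G(z)|\le|\Theta(z)|\,\|g\|\,|2\,\mathrm{Re}\,z|^{-1/2},\qquad\mathrm{Re}\,z<0.$$
On the contour $z=-\delta-u\pm iu$, $u\ge0$, we have $|p_j+z|\ge p_j/3$. Therefore $|\Theta(z)|\le\prod(1+6|z|/p_j)\le e^{L(\delta+2u)}$. By the residue theorem, $g(x)=(2\pi i)^{-1}\int e^{zx}G(z)\,dz$ along this contour. It follows that
$$|g(x)|\le C\|g\|e^{-\delta x},\qquad x\ge2L+1,$$
where $C$ depends only on $L$ and $\delta$. For an orthonormal family of such sums, the sum of the squares at $x$ is then at most $C^2e^{-2\delta x}$. So, for $T\ge e^{2L+1}t$, the Hilbert-Schmidt norm of $R_{T,t}$ is at most $C(2\delta)^{-1/2}(t/T)^\delta$. Thus $N$ is nuclear. Letting $T\to\infty$ in this bound gives $N_\infty=\{0\}$, and Theorem \ref{harmonic} applies.
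\end{proof}

\begin{Remark}
We end with the limits of these results. For a regular kernel, Proposition \ref{meaning} shows that the set $\Upsilon^{(k)}$ of \cite{AW09} consists of the members of $\Upsilon$ under which $B$ is a semi-martingale integrating the functions of $N$. Every $h$-transform has this property, by Girsanov's theorem. So the two sets agree when the order is finite and $N$ has no nonzero element of compact support. In the other cases we have not determined which members of $\Upsilon$ are semi-martingales. We also do not describe the solutions of (\ref{sde}) which fail to integrate some function of $N$; condition {\bf (ii)} has no meaning for them. Finally, when $N$ is not nuclear, we have no criterion on the law of $Z$ for a given member of $\Upsilon$ to be an $h$-transform.
\end{Remark}

\begin{thebibliography}{99}

\bibitem{AW09} L. Alili and C.-T. Wu, Further results on some singular linear stochastic differential equations, {\it Stochastic Process. Appl.} 119 (2009), 1386--1399. Numbering as in arXiv:math/0702785.

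\bibitem{AW14} L. Alili and C.-T. Wu, M\"untz linear transforms of Brownian motion, {\it Electron. J. Probab.} 19 (2014), no. 36, 1--15.

\bibitem{Bog} V. I. Bogachev, {\it Gaussian Measures}, Amer. Math. Soc., 1998.

\bibitem{Dor} A. A. Dorogovtsev, Stochastic integration and one class of Gaussian random processes, {\it Ukrainian Math. J.} 50 (1998).

\bibitem{EO} M. Erraoui and Y. Ouknine, Noncanonical representation with an infinite-dimensional orthogonal complement, {\it Statist. Probab. Lett.} 78 (2008).

\bibitem{Fol} H. F\"ollmer, Martin boundaries on Wiener space, in {\it Diffusion Processes and Related Problems in Analysis}, Vol. I, Birkh\"auser, 1990.

\bibitem{FWY} H. F\"ollmer, C.-T. Wu and M. Yor, On weak Brownian motions of arbitrary order, {\it Ann. Inst. H. Poincar\'e Probab. Statist.} 36 (2000), 447--487.

\bibitem{Geo} H.-O. Georgii, {\it Gibbs Measures and Phase Transitions}, de Gruyter, 1988.

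\bibitem{HHM} Y. Hibino, M. Hitsuda and H. Muraoka, Construction of noncanonical representations of a Brownian motion, {\it Hiroshima Math. J.} 27 (1997), 439--448.

\bibitem{HM} Y. Hibino and H. Muraoka, Volterra representations of Gaussian processes with an infinite-dimensional orthogonal complement, in {\it Quantum Probability and Infinite Dimensional Analysis}, World Scientific, 2005.

\bibitem{JY} Th. Jeulin and M. Yor, Filtration des ponts browniens et \'equations diff\'erentielles stochastiques lin\'eaires, {\it S\'eminaire de Probabilit\'es XXIV}, Lecture Notes in Math. 1426, Springer, 1990, 227--265.

\bibitem{Roc} M. R\"ockner, On the parabolic Martin boundary of the Ornstein-Uhlenbeck operator on Wiener space, {\it Ann. Probab.} 20 (1992), 1063--1085.

\bibitem{Wu} C.-T. Wu, Goursat-Volterra transform of order infinite, {\it Green Science Journal of National Taitung University} 13(2) (2023), 53--62.

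\bibitem{Yor} M. Yor, {\it Some Aspects of Brownian Motion, Part I}, Birkh\"auser, 1992.

\end{thebibliography}

\end{document}
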